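\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\M}{\mathbf M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{The Exact Price of Adaptation and Confidence Sets in $L^p$ for Density Estimators on Compact Homogeneous Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample of size $n$ is drawn from a bounded density $f$ on a compact homogeneous manifold, and $f_n(j)$ is the linear needlet estimator at resolution level $j$. For every $1\le p\le\infty$ we find the smallest factor within which an estimator can match the oracle loss $\min_j\|f_n(j)-f\|_p$ for all $f$, up to a nearly parametric remainder. It is the norm $c_p$ of the centring operator $Y\mapsto Y-EY$ on $L^p$, which equals $1$ only for $p=2$ and equals $2$ for $p=1$ and $p=\infty$. The lower bound also shows that no bandwidth selector for kernel estimators on $\bR^d$ is asymptotically $L^1$-optimal for all densities, a question left open by the work of Devroye and Lugosi. For $p<\infty$ we prove that the factor disappears in two situations. First, one estimator attains the exact minimax $L^p$-risk, constant included, over all H\"older balls at once. Second, for self-similar densities an optimal level can be selected from the data, and there are honest confidence balls whose radius is asymptotically no larger than the oracle risk and the minimax risk.

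\textit{MSC 2020:} 62G07, 62G15, 62C20, 42C40
\end{abstract}

\section{Introduction}

We study how much accuracy is lost by not knowing how much to smooth, when a density $f$ on a $d$-dimensional compact homogeneous manifold $\M$ is estimated from independent observations $X_1,\dots,X_n$. The main examples are tori, which give periodic densities, and the spheres of directional statistics and astrophysics. Needlet estimators $f_n(j)$ are natural in this setting, see \cite{BKMP}. Kerkyacharian, Nickl and Picard \cite{KNP} proved concentration inequalities for them and chose the resolution level $j$ by Lepski's method \cite{Lep91}. They obtained rate-adaptive estimators and, under a self-similarity condition of the kind used in \cite{GN}, adaptive confidence bands. Such conditions were studied further in \cite{HN,CCK,NS}, and confidence sets in $L^2$ and $L^p$ in \cite{RV,BN,Car}. In all these works adaptation means adaptation up to a multiplicative constant. They do not tell us whether a data-driven procedure can do \textit{as well as} one that is told the right amount of smoothing.

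In $L^2$ it can, in both of the usual senses. Stone \cite{Stone} showed that cross-validation matches the loss of the best kernel bandwidth, with ratio tending to one, for every bounded density. Efromovich and Pinsker \cite{EP,Efr} showed that one estimator attains the exact minimax risk over a whole scale of ellipsoids, and Zhang \cite{Zhang} did so for Besov balls. These results rely on the quadratic structure of the loss. In $L^1$, Devroye and Lugosi \cite{DL96,DL97,DL01} matched the best bandwidth within a factor $3$ for all densities, leaving open whether the factor $1$ is possible, as it is for smooth densities \cite{HW}. The oracle inequalities in $L^p$ of \cite{Gol,GL} have leading constants of $3$ or more. Exact minimax adaptation is known to fail in the supremum norm in the white noise model \cite{Lep92,Tsy}. For finite $p\ne2$ we know of no result on it in either direction.

This article makes three contributions, which appear to be new even on the circle. The first is to determine the price of not knowing the best level, for every $1\le p\le\infty$. Put
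\begin{equation}\label{cp}
c_p=\sup\left\{\frac{\|Y-EY\|_p}{\|Y\|_p}:\ Y\ne0\text{ a bounded real random variable}\right\}.
\end{equation}
We construct an estimator such that, for every bounded density and with probability tending to one,
$$\|\hat f_n-f\|_p\le(c_p+o(1))\min_j\|f_n(j)-f\|_p+n^{-1/2+o(1)},$$
and we prove that no estimator of any kind does this with a smaller factor. Stone's theorem is therefore special to $p=2$. In the supremum norm used in \cite{KNP} the price is exactly $2$. In the problem of Devroye and Lugosi the factor is at least $2$, whatever the kernel.

The closest earlier result is that of Bousquet, Kane and Moran \cite{BKM}, who showed that $2$ is the optimal factor for competing in $L^1$ with a finite list of given densities. The matching lower bound is from \cite{CDSS}. It concerns a specially chosen class of competitors and a density that changes with $n$. Here the competitors are the usual linear estimators and the density is fixed. Our upper bound comes from a new aggregation rule, whose weights solve a fixed point problem.

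The second contribution is that the Efromovich--Pinsker phenomenon, unlike Stone's, holds in \textit{every} $L^p$ with $p<\infty$. The exact minimax risk over a H\"older ball is not known in these norms, and we show that it can be attained adaptively without being evaluated. The tool is a concentration inequality which says that the $L^p$-distance from $f$ to a given function can be estimated more precisely than $f$ itself. The idea behind it is due to Lepski, Nemirovski and Spokoiny \cite{LNS}, who estimated $L^p$-norms in white noise; see \cite{HJM} for sharp and adaptive rates in that problem.

The third contribution concerns the self-similarity condition of \cite{KNP}, read in $L^p$ with $p<\infty$. Some such restriction is needed for fully adaptive confidence sets \cite{Low,RV,Car}. We show that it also removes the factor $c_p$. It then yields honest confidence balls whose radius exceeds the true loss only by a term of smaller order than the minimax rate.

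\section{Needlet Projections on Compact Homogeneous Manifolds}

We use the setting of \cite{KNP}, which is based on \cite{GP}. Let $\M$ be a compact connected homogeneous manifold with invariant distance $d_\M$. The norms $\|\cdot\|_p$ refer to the invariant probability measure $dx$. Balls of radius $r\le1$ have measure of order $r^d$. Let $(e_k)$ be a real orthonormal basis of eigenfunctions of the Laplace operator, with eigenvalues $\lambda_k\ge0$, and write
$$V_j=\mathrm{span}\{e_k:\lambda_k<4^j\},\qquad N_j=2^{jd}.$$
Fix a smooth function $a:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. The needlet projection $A_j$ is the integral operator with kernel
$$A_0(x,y)=1,\qquad A_j(x,y)=\sum_k a(\lambda_k/4^j)e_k(x)e_k(y)\quad(j\ge1).$$
The localisation of this kernel (\cite{GP}, \cite[Section 2]{KNP}) gives
\begin{equation}\label{ker}
|A_j(x,y)|\le CN_j,\qquad\int|A_j(x,y)|\,dy\le C.
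\end{equation}
Every $h\in V_j$ satisfies the Nikolskii and Bernstein inequalities
\begin{equation}\label{nik}
\|h\|_\infty\le CN_j^{1/p}\|h\|_p,\qquad|h(x)-h(y)|\le C2^jd_\M(x,y)\|h\|_\infty.
\end{equation}
By the invariance of $V_j$ and Weyl's law,
\begin{equation}\label{weyl}
\sum_{\lambda_k<4^j}e_k(x)^2=\dim V_j\asymp N_j\qquad\text{for all }x\in\M.
\end{equation}
The operator $A_j$ maps into $V_j$, and $A_l$ is the identity on $V_j$ when $l>j$. In that case $A_lf-f=(A_l-I)(f-A_jf)$. Hence the bias $B_j=B_j(f)=\|A_jf-f\|_p$ satisfies
\begin{equation}\label{mon}
B_l\le C_0B_j\qquad(l\ge j),
\end{equation}
where $C_0\ge1$ depends only on $\M$ and $a$.

\section{Linear Needlet Estimators and Concentration Properties of the $L^p$-Loss}\label{conc}

Let $\cD(U)$ be the set of densities on $\M$ bounded by $U$. The empirical measure of $m$ observations is $P_m$, their common law is $P$, and the linear needlet estimator is
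$$f_m(j,y)=\int A_j(x,y)\,dP_m(x).$$
As in \cite{KNP}, the levels range over $\cJ=\{0,\dots,j_{\max}\}$, where $j_{\max}$ is the largest integer with $N_{j_{\max}}\le n/(\log n)^2$. Let $j_{\min}=\lceil\sqrt{\log n}\,\rceil$. Then $N_{j_{\min}}$ is $n^{o(1)}$ but grows faster than every power of $\log n$. With $l=\max(j,j_{\min})$ put
$$\sigma_j=\sqrt{N_l/n}\quad(p<\infty),\qquad\sigma_j=\sqrt{lN_l/n}\quad(p=\infty).$$
In particular $\sigma_0=n^{-1/2+o(1)}$.

Constants $C,c>0$ may depend on $\M,a,p,U$. An event holds \textit{with high probability} if, uniformly in $f\in\cD(U)$, its complement has probability $O(n^{-A})$ for every $A$ when $p<\infty$, and probability $o(1)$ when $p=\infty$.

Suppose that for each small $\eps>0$ some procedure has a stated property for all $f\in\cD(1/\eps)$ and $n\ge n(\eps)$. We can then run it with $\eps=\eps_n\to0$, chosen so that $\eps_n\ge1/\log n$ and $n\ge n(\eps_n)$ for large $n$. We call this \textit{letting $\eps$ tend to zero slowly}. The resulting procedure does not require knowledge of $U$.

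\subsection{The Size of the Stochastic Error}

\begin{lemma}\label{noise}
Let $f\in\cD(U)$ and $1\le p\le\infty$.

a) If $2\le q<\infty$ and $N_j\le N\le m$, then, with $C$ depending also on $q$,
$$E\|f_m(j)-A_jf\|_q^q\le C(N/m)^{q/2},\qquad\Pr\left\{\|f_m(j)-A_jf\|_q>C\sqrt{N/m}\right\}\le e^{-N^{1/q}}.$$

b) If $n/\log n\le m\le n$, then with high probability $\|f_m(j)-A_jf\|_p\le C\sqrt{n/m}\,\sigma_j$ for all $j\in\cJ$.

c) With high probability $\sigma_j\le C\|f_n(j)-f\|_p+\sigma_0$ for all $j\in\cJ$.
\end{lemma}

\begin{proof}
a) By (\ref{ker}), $E|A_j(X,y)|^r\le CN^{r-1}$ for $r=2,q$, so Rosenthal's inequality gives the moment bound. The norm is $Z=\sup(P_m-P)(A_ju)$, the supremum being over a countable dense subset of the unit ball of $L^{q/(q-1)}$. For such $u$, (\ref{ker}) and H\"older's inequality give $\|A_ju\|_\infty\le CN^{1-1/q}$ and $\|A_ju\|_2^2\le CN^{1-2/q}$. By Talagrand's inequality in the form of \cite{Bou},
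$$Z\le2EZ+C\sqrt{xN^{1-2/q}/m}+CxN^{1-1/q}/m$$
outside an event of probability $e^{-x}$. Take $x=N^{1/q}$.

b) For $p<\infty$ use a) with $q=\max(p,2)$ and $N=n\sigma_j^2$. For $p=\infty$, Proposition 3 of \cite{KNP} bounds the norm by $C(\sqrt z+z)$, where $z=(j+1+x)N_j/m$, outside an event of probability $e^{-x}$. Take $x=\max(j,j_{\min})$ and sum over $j$.

c) Only $j\ge j_{\min}$ needs proof. Write $N=N_j$, $\xi=f_n(j)-A_jf$ and
$$\Gamma(y,y')=N^{-1}\mathrm{Cov}\big(A_j(X,y),A_j(X,y')\big).$$
By (\ref{ker}) and (\ref{weyl}), for large $n$,
\begin{equation}\label{gam}
|\Gamma|\le C,\qquad\int\Gamma(y,y)\,dy\ge c,\qquad\iint|\Gamma(y,y')|\,dy\,dy'\le C/N.
\end{equation}
Let $p<\infty$. Then $E\|\xi\|_2^2\ge c\sigma_j^2$ and $E\|\xi\|_4^4\le C\sigma_j^4$, so $E\|\xi\|_1\ge c\sigma_j$ by H\"older's inequality. Jensen's inequality gives $E\|\xi\|_1\le2E\|f_n(j)-f\|_1$. Changing one observation changes $\|f_n(j)-f\|_1$ by at most $C/n$. By the bounded differences inequality this norm exceeds $c\sigma_j$ outside an event of probability $e^{-cN}$.

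Let $p=\infty$. By (\ref{gam}) there is a set $\Omega$ of measure at least $c$ on which $\Gamma(y,y)\ge c$. Let $\tau=a_0\sigma_j$, with $a_0$ a small constant. For $y\in\Omega$ and large $n$,
$$f_y=f\cdot\big(1\pm\tau(A_j(\cdot,y)-A_jf(y))/N\big)$$
is a density. We choose the sign to be that of $A_jf(y)-f(y)$. Under $f_y$ the mean of $f_n(j,y)$ is $A_jf(y)\pm\tau\Gamma(y,y)$, which is at distance at least $c\tau$ from $f(y)$. Let $Q$ be the law of the sample when $y$ is drawn uniformly from $\Omega$. Bernstein's inequality gives $Q\{\|f_n(j)-f\|_\infty<c\tau/2\}\le2e^{-c'a_0^2j}$. With $y,y'$ independent and uniform on $\Omega$,
$$1+\chi^2(Q,P^n)\le E\exp\big(a_0^2j|\Gamma(y,y')|\big)\le1+Cje^{Ca_0^2j}/N\le1+CN^{-1/2}$$
if $a_0$ is small. So the same event has $P^n$-probability at most $Ce^{-cj}$. Sum over $j\ge j_{\min}$.
\end{proof}

We shall split the sample into parts of sizes $n_1=n-n_2$ and $n_2=\lceil\delta n\rceil$, where $1/\log n\le\delta\le1/3$. The subscripts $n_1,n_2$ refer to these two independent parts. Since $f_n(j)-f_{n_1}(j)=(n_2/n)(f_{n_2}(j)-f_{n_1}(j))$, Lemma \ref{noise} shows that with high probability, for all $j\in\cJ$,
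\begin{equation}\label{split}
\|f_{n_1}(j)-f_n(j)\|_p\le C\sqrt\delta\,\sigma_j\le C\sqrt\delta\,\big(\|f_n(j)-f\|_p+\sigma_0\big).
\end{equation}

\subsection{A Concentration Inequality for an Estimate of the Loss}

The plug-in estimate of $\|A_jf-g\|_p$ can be wrong by a fixed multiple of $\sqrt{N_j/m}$. For finite $p$ this multiple can be made as small as we please. Following the idea of \cite{LNS}, we remove the effect of the noise by Fourier inversion at each point and then average over $\M$.

\begin{prop}\label{fixed}
Let $1\le p<\infty$, $U\ge1$ and $0<\eps<1$. There are a constant $K$ and statistics $D_j(g)\ge0$, computed from $m$ observations, such that for all $f\in\cD(U)$, all $g\in L^p$ and all $j$ with $K\le N_j\le m/K$,
$$\Pr\left\{\big|D_j(g)-\|A_jf-g\|_p\big|>\eps\Big(\|A_jf-g\|_p+\sqrt{N_j/m}\Big)\right\}\le3\exp\big(-N_j^{1/(p+1)}/K\big).$$
\end{prop}

\begin{proof}
Put $N=N_j$, $\tau=\sqrt{N/m}$ and $\eta=\eps^p/4$. Constants $K'$ may depend on $\eps$. Define functions on $\M$ by
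$$\theta=(A_jf-g)/\tau,\qquad\hat\theta=(f_m(j)-g)/\tau=\theta+\xi.$$
By (\ref{ker}) there is a known constant $v_0$ with $EA_j(X,y)^2/N\le v_0$. Let $v(y)\le v_0$ be the variance of $\xi(y)$, and estimate it by $\hat v(y)=\min\{v_0,P_mA_j(\cdot,y)^2/N\}$.

\textit{Large values.} Let $\Phi(x)=\max(|x|,\Lambda)^p$. Choose $\eta'>0$ so that $|z|\le\eta'|x|$ implies $\big||x+z|^p-|x|^p\big|\le\eta|x|^p$. If instead $|z|>\eta'|x|$, then $|x|$ and $|x+z|$ are at most $z'=(1+1/\eta')|z|$, and $\Phi(x+z)=\Phi(x)$ unless $z'>\Lambda$. In both cases
$$|\Phi(x+z)-\Phi(x)|\le\eta|x|^p+(1+1/\eta')^{p+1}|z|^{p+1}/\Lambda.$$
By Lemma \ref{noise}a), $\|\xi\|_{p+1}\le C$ outside an event of probability $\exp(-N^{1/(p+1)})$. Fix $\Lambda$ so large that this bound implies
\begin{equation}\label{large}
\int|\Phi(\hat\theta)-\Phi(\theta)|\le\eta\|\theta\|_p^p+\eta.
\end{equation}

\textit{Small values.} The function $w(x)=\Phi(x)-|x|^p$ is even, continuous and compactly supported. A Fej\'er mean of it has the form $\tilde w(x)=\int_{-T}^T\cos(tx)\omega(t)\,dt$, with $\omega$ continuous, and satisfies $\sup|w-\tilde w|\le\eta$ for large $T$. Put
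$$H(x,v)=\int_{-T}^T\cos(tx)e^{t^2v/2}\omega(t)\,dt.$$
Each derivative of $H$ is bounded on $\bR\times[0,v_0]$, and $EH(x+\sqrt vZ,v)=\tilde w(x)$ for standard normal $Z$.

The variable $\xi(y)$ is a sum of $m$ independent centred terms whose third absolute moments add up to at most $CmN^2/(mN)^{3/2}=C\tau$. Lindeberg's replacement argument therefore gives $|EH(\hat\theta,v)-\tilde w(\theta)|\le K'\tau$ at each $y$. Moreover
$$E|\hat v(y)-v(y)|\le\left(\frac{EA_j(X,y)^4}{mN^2}\right)^{1/2}+\frac{A_jf(y)^2}{N}\le C\tau+C/N.$$
Hence $|EH(\hat\theta,\hat v)-w(\theta)|\le2\eta$ at each $y$, once $K$ is large.

By (\ref{ker}), changing one observation changes $\hat\theta$ by at most $C/\sqrt{mN}$ in $L^1$, and $\hat v$ by at most $C/m\le C/\sqrt{mN}$ in $L^1$. The bounded differences inequality now shows that, outside an event of probability $2e^{-N/K'}$,
\begin{equation}\label{small}
\left|\int H(\hat\theta,\hat v)-\int w(\theta)\right|\le3\eta.
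\end{equation}

Let $S=\int\{\Phi(\hat\theta)-H(\hat\theta,\hat v)\}$ and $D_j(g)=\tau\max(S,0)^{1/p}$. By (\ref{large}) and (\ref{small}), $\big|S-\|\theta\|_p^p\big|\le\eps^p(\|\theta\|_p^p+1)$. The claim follows from the inequality $|x^{1/p}-y^{1/p}|\le|x-y|^{1/p}$.
\end{proof}

Lepski's method removes the dependence on $j$. It costs a constant factor, but only in the error term.

\begin{prop}\label{loss}
Let $1\le p<\infty$. There are numbers $\eps_n\to0$, $\eps_n\ge1/\log n$, and statistics $\hat L(g)$, computed from $n_2=\lceil\eps_nn\rceil$ observations, such that for large $n$, all $f\in\cD(1/\eps_n)$ and all $g\in L^p$,
$$\Pr\left\{\big|\hat L(g)-\|g-f\|_p\big|>4\eps_n\|g-f\|_p+C_1\Delta_n(f)\right\}\le n^{-10}.$$
Here $\Delta_n(f)=\min_{j\in\cJ}(B_j+\eps_n\sigma_j)$, and $C_1$ depends only on $\M$ and $a$.
\end{prop}

\begin{proof}
Fix $\eps\le1/3$, $U=1/\eps$ and $n_2=\lceil\eps n\rceil$. Write $\ell=\|g-f\|_p$ and $\Delta=\min_{j\in\cJ}(B_j+\eps\sigma_j)$. By Proposition \ref{fixed} with $\eps^{3/2}$ in place of $\eps$, with high probability
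\begin{equation}\label{dj}
|D_j(g)-\ell|\le\eps\ell+2B_j+\eps\sigma_j\qquad(j_{\min}\le j\le j_{\max}).
\end{equation}
Let $I_j=\{x\ge0:|D_j(g)-x|\le\eps x+2\eps\sigma_j\}$, a nonempty compact interval. Take the least $j\ge j_{\min}$ for which $I_j\cap\dots\cap I_{j_{\max}}$ is nonempty, and let $\hat L(g)$ be the left endpoint of this intersection.

Let $k$ be the least level with $\eps\sigma_k\ge2C_0\Delta$, or $k=j_{\max}$ if there is none in $\cJ$. Then $k\ge j_{\min}$ and $\eps\sigma_k\le2^{1+d/2}C_0\Delta$. Also, $k$ is not below the level at which $\Delta$ is attained, so $B_l\le C_0\Delta$ for $l\ge k$ by (\ref{mon}). Thus either $k=j_{\max}$, or (\ref{dj}) gives $\ell\in I_l$ for all $l\ge k$. In both cases $\hat L(g)\in I_k$. Together with (\ref{dj}) for $j=k$ this yields
$$|\hat L(g)-\ell|\le\eps(\hat L(g)+\ell)+2B_k+3\eps\sigma_k,$$
and hence $|\hat L(g)-\ell|\le4\eps\ell+C_1\Delta$. Let $\eps$ tend to zero slowly.
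\end{proof}

Write $r_n(t)=n^{-t/(2t+d)}$. Balancing the two terms of $\Delta_n(f)$ shows that
\begin{equation}\label{delta}
B_j\le b2^{-jt}\text{ for all }j\quad\Longrightarrow\quad\Delta_n(f)=O\big(\eps_n^{2t/(2t+d)}r_n(t)\big)=o(r_n(t)),
\end{equation}
uniformly for bounded $b$ and for $t$ in compact subsets of $(0,\infty)$.

\subsection{An Aggregation Inequality with Leading Constant $c_p$}

For a general density $\Delta_n(f)$ need not be small compared with the oracle risk, because much of the bias may lie at frequencies that the data do not resolve. We then need a different method. The constant (\ref{cp}) enters through a pointwise inequality.

\begin{lemma}\label{point}
Let $1<p<\infty$ and $J(t)=|t|^{p-1}\mathrm{sign}(t)$. There is $\kappa\ge1$ such that
\begin{equation}\label{pt}
|u-t|^p\le c_p^p|u|^p-\kappa J(t)(u-t)\qquad(u,t\in\bR).
\end{equation}
For $p=1$ and $J(t)=t(t^2+n^{-2})^{-1/2}$ the same holds with $c_1=2$, $\kappa=1$ and an extra term $1/n$ on the right.
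\end{lemma}

\begin{proof}
Let $\psi(u)=c_p^p|u|^p-|u-1|^p$. For $u<1<v$, apply (\ref{cp}) to the variable with values $u,v$ and mean one. This gives $\psi(u)/(u-1)\le\psi(v)/(v-1)$. Choose $\kappa$ between the supremum of the left side and the infimum of the right side. Then $\psi(u)\ge\kappa(u-1)$ for all $u$, and $u=0$ shows that $\kappa\ge1$. This is (\ref{pt}) for $t=1$. The case $t\ne0$ follows by homogeneity, and the case $t=0$ from $c_p\ge1$. For $p=1$ use $|u-t|\le|u|+|t|$, $|t|\le tJ(t)+1/n$ and $uJ(t)\le|u|$.
\end{proof}

Take $u=f-g_i$ and $t=g-g_i$ in (\ref{pt}) and integrate. We see that the loss of $g$ is at most $c_p$ times that of $g_i$ as soon as $\int J(g-g_i)(f-g)\ge0$. This condition is linear in $f$, so it can be checked from data. It is the condition of best coapproximation in Banach space geometry \cite{FF}. We meet it for all $i$ at once by searching among the weighted $L^p$-centres of the $g_i$, which are minimal points in the sense of \cite{BM}. A small penalty, similar to the one in $Q$-aggregation \cite{DRZ}, keeps the weight away from bad candidates.

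\begin{prop}\label{agg}
Fix $1\le p\le\infty$, $U\ge1$ and $\eps,\delta\in(0,1/3]$. Let $g_1,\dots,g_\nu$, $\nu\le(\log n)^2$, be given functions with $g_i\in V_{j_i}$, $j_i\in\cJ$ and $\|g_i\|_\infty\le n$. There is an estimator $\hat g$, computed from $n_2=\lceil\delta n\rceil$ observations, such that with high probability, uniformly in the $g_i$,
$$\|\hat g-f\|_p\le(c_p+\eps)\|g_i-f\|_p+\eps\sigma_{j_i}\qquad\text{for all }i.$$
If $p<\infty$, then $\|\hat g\|_\infty\le n$.
\end{prop}

\begin{proof}[Proof for $p<\infty$]
\textit{Construction.} Let $J$ be as in Lemma \ref{point} and let $\eta=1/\log n$. For $w$ in the simplex of probability vectors in $\bR^\nu$, define $g_w(x)$ as the unique solution of
\begin{equation}\label{centre}
\sum_kw_kJ\big(g_w(x)-g_k(x)\big)=0.
\end{equation}
It lies between the least and the greatest of the $g_k(x)$. Put
$$\pi_i(w)=\|g_w-g_i\|_p^p+\sigma_{j_i}^p,\qquad\Pi(w)=\sum_kw_k\pi_k(w),$$
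$$z_i(w)=\int J(g_w-g_i)\,(dP_{n_2}-g_w\,dx)+\eta\pi_i(w).$$
By (\ref{centre}), $\sum_kw_kz_k(w)=\eta\Pi(w)$.

On $[-3n,3n]$ the function $J$ is H\"older continuous with a fixed exponent and constant $n^C$. It also satisfies $J(t+h)-J(t)\ge n^{-C}h^p$ there for $0<h\le1$. Comparing the equations (\ref{centre}) for two weight vectors, we find that $w\mapsto g_w\in L^\infty$ is H\"older continuous with a fixed exponent and constant $n^C$. The same then holds for $z_i$ and $\Pi$, whatever the sample.

By Brouwer's theorem, the map sending $w$ to the Euclidean projection of $w-z(w)$ onto the simplex has a fixed point. At that point $z_i(w)\ge\sum_kw_kz_k(w)=\eta\Pi(w)$ for all $i$. Fix an $n^{-C}$-net $W$ of the simplex with $\log|W|\le C(\log n)^3$. If $C$ is large enough, some $\hat w\in W$ satisfies
\begin{equation}\label{equi}
z_i(\hat w)\ge\eta\Pi(\hat w)-\eta\sigma_0^p\qquad\text{for all }i.
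\end{equation}
Take the first such $\hat w$ in a fixed order, and set $\hat g=g_{\hat w}$.

\textit{The stochastic term.} We claim that with high probability, for all $w\in W$ and all $i$,
\begin{equation}\label{dev}
\big|(P_{n_2}-P)J(g_w-g_i)\big|\le\eta\big(\Pi(w)+\pi_i(w)\big).
\end{equation}
Fix $i$ and let $h_k=g_k-g_i$. For $t\ge0$ and $h\in\bR$ we have $J(t-h)\ge J(t/2)-2J(|h|)$, as one sees by separating the cases $|h|\le t/2$ and $|h|>t/2$. Insert this and its mirror image in (\ref{centre}) to obtain
$$|J(g_w-g_i)|\le C\sum_kw_k|h_k|^{p-1}.$$
For $p=1$ we read $|h_k|^0=1$, and the bound is trivial. Let $N=n\max(\sigma_{j_k},\sigma_{j_i})^2\le n$ and $q=\max(p,2)$. By (\ref{nik}) and H\"older's inequality,
$$\big\||h_k|^{p-1}\big\|_2\le CN^{1/2-1/q}\|h_k\|_p^{p-1},\qquad\big\||h_k|^{p-1}\big\|_\infty\le CN^{1-1/q}\|h_k\|_p^{p-1}.$$
Apply Bernstein's inequality with failure probability $2\exp(-(\log n)^4)$, and take a union bound over $w$ and $i$. The left side of (\ref{dev}) is then at most
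$$C\delta^{-1}(\log n)^4N_{j_{\min}}^{-1/q}\sum_kw_k\max(\sigma_{j_k},\sigma_{j_i})\|h_k\|_p^{p-1}.$$
The $k$-th summand is at most $Cw_k(\pi_k(w)+\pi_i(w))$, and the factor in front of the sum is $o(\eta)$. This proves (\ref{dev}).

\textit{Conclusion.} From (\ref{equi}) and (\ref{dev}) we get $\int J(\hat g-g_i)(f-\hat g)\ge-3\eta\pi_i(\hat w)$, the terms in $\Pi$ having cancelled. By Lemma \ref{point},
$$\|\hat g-f\|_p^p\le c_p^p\|g_i-f\|_p^p+4\kappa\eta\pi_i(\hat w).$$
Finally $\pi_i(\hat w)\le2^p\|\hat g-f\|_p^p+2^p\|g_i-f\|_p^p+\sigma_{j_i}^p$ and $\eta\to0$. Rearrange and take $p$-th roots.
\end{proof}

\begin{proof}[Proof for $p=\infty$]
Here $c_\infty=2$. Order the candidates so that $j_1\le\dots\le j_\nu$, and fix a small $\eta>0$. For $k<l$ take the first point of a fixed dense sequence at which $|g_k-g_l|\ge(1-\eta)\|g_k-g_l\|_\infty$. Let $Q_{kl}$ be the ball of radius $\eta2^{-j_l}$ about it, and write $[h]_{kl}$ for the mean of $h$ over $Q_{kl}$. By (\ref{nik}),
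\begin{equation}\label{mean}
\big|[g_k]_{kl}-[g_l]_{kl}\big|\ge(1-C\eta)\|g_k-g_l\|_\infty.
\end{equation}
Let $\mu_{kl}=P_{n_2}(Q_{kl})/|Q_{kl}|$. By Bernstein's inequality, $|\mu_{kl}-[f]_{kl}|\le\eta\sigma_{j_l}$ outside an event of probability $2e^{-c'j_{\min}}$, where $c'>0$ depends on $\eta$ and $\delta$. So this holds for all pairs with high probability. Define
$$r_{kl}=\big|[g_k]_{kl}-\mu_{kl}\big|-\eta\sigma_{j_l},\qquad r_{lk}=\big|[g_l]_{kl}-\mu_{kl}\big|+\eta\sigma_{j_l}\qquad(k<l),$$
and put $r_{ii}=0$ and $r_i=(1-C\eta)^{-1}\max_kr_{ik}$. By (\ref{mean}), $r_k+r_l\ge\|g_k-g_l\|_\infty$ for all $k,l$. Hence $\hat g=\min_k(g_k+r_k)$ satisfies $\|\hat g-g_i\|_\infty\le r_i$ for every $i$. On the event above,
$$r_i\le(1-C\eta)^{-1}\big(\|g_i-f\|_\infty+2\eta\sigma_{j_i}\big).$$
The triangle inequality gives the result if $\eta$ is small enough.
\end{proof}

\section{Adaptive Estimators and Confidence Sets}\label{main}

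\subsection{The Price of Not Knowing the Resolution Level}

The oracle risk is
$$\rho_n(f)=\min_{j\in\cJ}E\|f_n(j)-f\|_p.$$
The constant (\ref{cp}) was computed by Franchetti \cite{Fra}. One has $c_1=c_\infty=2$ and
$$c_p=\max_{0\le x\le1}\big(x^{p-1}+(1-x)^{p-1}\big)^{1/p}\big(x^{1/(p-1)}+(1-x)^{1/(p-1)}\big)^{1-1/p}\qquad(1<p<\infty).$$
Thus $c_2=1$, and $c_p>1$ for every other $p$.

\begin{theo}[Upper Bound]\label{upper}
Let $1\le p\le\infty$. There are an estimator $\hat f_n$ and numbers $\eps'_n\to0$ such that, for large $n$ and all $f\in\cD(1/\eps'_n)$,
$$\Pr\left\{\|\hat f_n-f\|_p\le(c_p+\eps'_n)\min_{j\in\cJ}\|f_n(j)-f\|_p+\sigma_0\right\}\ge1-\eps'_n.$$
If $p<\infty$, then also $E\|\hat f_n-f\|_p\le(c_p+\eps'_n)\rho_n(f)+\sigma_0$.
\end{theo}

The remainder $\sigma_0=n^{-1/2+o(1)}$ is negligible whenever the oracle loss is at least of order $n^{-\gamma}$ for some $\gamma<1/2$. The next theorem shows that neither such a remainder nor any fixed number of derivatives of $f$ permits a smaller factor. `Quasi-every' means every one outside a meagre subset of the complete metric space of densities in question.

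\begin{theo}[Lower Bound]\label{lower}
Let $1\le p\le\infty$, $0<\alpha<c_p$, and let $k\ge0$ be an integer. Let $\zeta_n\ge0$ tend to zero, with $\zeta_n\le n^{-1/2+o(1)}$ if $k\ge1$. Let $\tilde f_n$ be any sequence of estimators. Then for quasi-every density $f\in C^k(\M)$, each of the inequalities
\begin{equation}\label{lowE}
E\|\tilde f_n-f\|_p>\alpha\rho_n(f)+\zeta_n,
\end{equation}
\begin{equation}\label{lowP}
\Pr\left\{\|\tilde f_n-f\|_p>\alpha\min_{j\in\cJ}\|f_n(j)-f\|_p+\zeta_n\right\}>\frac13
\end{equation}
holds for infinitely many $n$.
\end{theo}

The obstruction is not particular to needlets. For $K\in L^1(\bR^d)$ with $\int K=1$, let $K_h=h^{-d}K(\cdot/h)$, and let $f_{n,h}=K_h*P_n$ be the kernel estimator.

\begin{theo}[No Universally Optimal Bandwidth in $L^1$]\label{kernel}
Let $K$ be any such kernel and $\tilde f_n$ any sequence of estimators, for instance $f_{n,H}$ with a data-driven bandwidth $H$. For quasi-every density $f\in L^1(\bR^d)$ and every $\alpha<2$,
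$$E\|\tilde f_n-f\|_1>\alpha\inf_{h>0}E\|f_{n,h}-f\|_1\qquad\text{for infinitely many }n.$$
\end{theo}

\begin{remark}[Selection and aggregation]\normalfont
The estimator in Theorem \ref{upper} combines the linear estimators and is in general not one of them. Theorems \ref{lower} and \ref{kernel} apply in particular to rules that must select a level or a bandwidth. We do not determine the best factor within that smaller class of rules, and it may exceed $c_p$.
\end{remark}

\subsection{Exact Minimax Adaptation}

From here on in this section $p<\infty$. For a set $\Sigma$ of densities let
$$R_n(\Sigma)=\inf_{\tilde f_n}\sup_{f\in\Sigma}E\|\tilde f_n-f\|_p,$$
the infimum being over all estimators, linear or not. Call $\Sigma$ \textit{$t$-regular}, where $t>0$, if there are $U,b$ such that $\Sigma\subseteq\cD(U)$ and $B_j(f)\le b2^{-jt}$ for all $f\in\Sigma$ and $j\ge0$. A \textit{chain} is a family of sets, of any cardinality, that is totally ordered by inclusion.

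\begin{theo}[Exact Adaptation]\label{sharp}
Let $1\le p<\infty$, and let $\mathcal S$ be a countable union of chains of nonempty convex sets of densities. There is an estimator $f_n^*$ such that, for every $t>0$ and every $t$-regular $\Sigma\in\mathcal S$,
$$\sup_{f\in\Sigma}E\|f_n^*-f\|_p\le R_n(\Sigma)+o(r_n(t)).$$
\end{theo}

Consider the H\"older balls in the form used in \cite{KNP},
$$\Sigma(t,b)=\{f\text{ a density}:\ \|A_jf-f\|_\infty\le b2^{-jt}\text{ for all }j\ge0\}.$$

\begin{cor}\label{holder}
For each $1\le p<\infty$ there is an estimator $f_n^*$ such that, for all $t>0$ and $b>0$,
$$\lim_{n\to\infty}\frac{\sup_{f\in\Sigma(t,b)}E\|f_n^*-f\|_p}{R_n(\Sigma(t,b))}=1.$$
\end{cor}

\begin{remark}[Scope]\normalfont
Exact constants depend on the norm that defines a ball, but the proof does not. It applies equally to the classes given by $|f(x)-f(y)|\le b\,(d_\M(x,y)/\mathrm{diam}\,\M)^t$, $0<t\le1$, and to countably many such scales at once. The estimator $f_n^*$ selects among nearly minimax estimators whose existence we prove by compactness. We neither evaluate $R_n(\Sigma)$ nor give an efficient algorithm.
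\end{remark}

\subsection{Level Selection and Confidence Balls with Random Radius}

The following is the $L^p$ version of Condition 1 of \cite{KNP}, with a fixed lower constant.

\begin{condition}\label{ss}
The density $f$ belongs to $\cD(U)$, and $b_12^{-jt}\le\|A_jf-f\|_p\le b_22^{-jt}$ for all $j\ge0$.
\end{condition}

Take $\hat L$, $\eps_n$ and the sample split from Proposition \ref{loss}, and let $f_n^*$ be the estimator constructed in the proof of Corollary \ref{holder}. Let $\hat j_n$ minimise $\hat L(f_{n_1}(j))$ over $\cJ$, and define
$$\hat r_n=\min_{j\in\cJ}\big\{\hat L(f_{n_1}(j))+\sigma_j\big\},\qquad s_n=\min\left\{n,\ \hat L(f_n^*)+\frac{\hat r_n}{\log(1/\eps_n)}\right\},$$
$$C_n=\{g:\|g-f_n^*\|_p\le s_n\}.$$
None of these quantities depends on $t$, $b_1$, $b_2$ or $U$.

\begin{theo}[Selection, Coverage and Size]\label{conf}
Let $1\le p<\infty$ and fix $U$ and $0<b_1\le b_2$. The following hold uniformly over the densities that satisfy Condition \ref{ss} with $t$ in a compact subset of $(0,\infty)$.

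a) $\rho_n(f)\asymp r_n(t)$ and $E\|f_n(\hat j_n)-f\|_p\le(1+o(1))\rho_n(f)$.

b) $\Pr\{f\in C_n\}\ge1-n^{-6}$ for large $n$.

c) $Es_n\le E\|f_n^*-f\|_p+o(r_n(t))\le(1+o(1))\rho_n(f)$.

\noindent In particular, for fixed $t$ and $b$, $Es_n\le(1+o(1))R_n(\Sigma(t,b))$ uniformly over the $f\in\Sigma(t,b)$ that satisfy Condition \ref{ss} with this $t$.
\end{theo}

By Theorem \ref{lower}, for $p\ne2$ the inequality in a) is false without the lower bound in Condition \ref{ss}. Outside $L^2$, self-similarity thus matters for estimation as well as for confidence statements.

\section{Proofs of the Upper Bounds in Section \ref{main}}

\subsection{Proof of Theorem \ref{upper}}

Fix $U$, $\eps$ and $\delta$. Conditionally on the first subsample, apply Proposition \ref{agg} to the functions $f_{n_1}(j)\in V_j$, $j\in\cJ$. They are bounded by $n$ for large $n$, by (\ref{ker}). Call the result $\hat f_n$. By (\ref{split}) and Lemma \ref{noise}c), with high probability,
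$$\|\hat f_n-f\|_p\le\big(c_p+C(\eps+\sqrt\delta)\big)\|f_n(j)-f\|_p+C(\eps+\sqrt\delta)\sigma_0\qquad\text{for all }j\in\cJ,$$
where $C$ does not depend on $\eps$ or $\delta$. If $p<\infty$, the loss never exceeds $n+U$, so the exceptional event contributes $o(\sigma_0)$ to the risk.

Given $\eps'\in(0,1/2)$, take $U=1/\eps'$, and then $\eps,\delta$ with $C(\eps+\sqrt\delta)\le\eps'$. Both assertions hold with $\eps'$ in place of $\eps_n'$ for $n\ge n(\eps')$. Let $\eps'$ tend to zero slowly.

\subsection{Proof of Theorem \ref{sharp} and Corollary \ref{holder}}

Split the sample as in Proposition \ref{loss}, so that $\delta=n_2/n\to0$ and $\delta\ge1/\log n$.

\textit{Step 1: the second subsample is not missed.} Let $\Sigma$ be convex and $t$-regular. By Lemma \ref{noise}a), $R_n(\Sigma)=O(r_n(t))$. Fix $f_0\in\Sigma$. For $f\in\Sigma$ the density $f'=(1-2\delta)f+2\delta f_0$ lies in $\Sigma$. A sample of size $n$ from $f'$ can be simulated from a $\mathrm{Bin}(n,1-2\delta)$ number of observations from $f$. By Hoeffding's inequality this number exceeds $n_1$ with probability at most $e^{-2\delta^2n}$.

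If $T$ estimates $f'$, then $(T-2\delta f_0)/(1-2\delta)$ estimates $f$ with loss $\|T-f'\|_p/(1-2\delta)$. Truncating to $[0,U]$ and averaging over the simulation do not increase the risk. Therefore
\begin{equation}\label{reg}
R_{n_1}(\Sigma)\le\frac{R_n(\Sigma)}{1-2\delta}+Ue^{-2\delta^2n}=R_n(\Sigma)+o(r_n(t)).
\end{equation}

\textit{Step 2: a finite list of candidates.} Regard estimators based on $n_1$ observations and with values in $[0,n]$ as elements of $L^2(\M^{n_1}\times\M)$. Fix a chain and an integer $1\le k\le n$. Consider the members $\Sigma$ of the chain with $\Sigma\subseteq\cD(n)$ and $R_{n_1}(\Sigma)<k/n$. For each of them, the estimators with risk at most $k/n$ throughout $\Sigma$ form a nonempty bounded convex set. It is closed by Fatou's lemma, hence weakly compact. These sets are totally ordered by inclusion, so they have a common element.

Choose such an element for each $k\le n$ and each of the first $n$ chains, and add the estimators $f_{n_1}(j)$, $j\in\cJ$. This gives a list $\mathcal G_n$ of at most $2n^2$ functions, bounded by $n$ and computed from the first subsample.

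\textit{Step 3: selection.} Let $f_n^*$ minimise $\hat L$ over $\mathcal G_n$. Conditionally on the first subsample, the bound of Proposition \ref{loss} holds for all members of $\mathcal G_n$ outside an event of probability $2n^{-8}$. When it does,
\begin{equation}\label{select}
\|f_n^*-f\|_p\le(1+C\eps_n)\min_{g\in\mathcal G_n}\|g-f\|_p+C\Delta_n(f).
\end{equation}
Let $\Sigma\in\mathcal S$ be $t$-regular. For large $n$, one candidate has risk at most $R_{n_1}(\Sigma)+1/n$ throughout $\Sigma$. Take expectations in (\ref{select}) and use (\ref{delta}) and (\ref{reg}). This proves Theorem \ref{sharp}.

For the corollary, note that $\Sigma(t,b)\subseteq\cD(1+b)$ is convex and $t$-regular, and decreases as $t$ increases. Apply the theorem to the chains $\{\Sigma(t,b):t>0\}$ with $b$ rational.

For all $t,b>0$ we have $R_n(\Sigma(t,b))\ge c(t,b)\,r_n(t)$, by the usual argument. Choose $j$ with $2^{-jt}\asymp r_n(t)$. In a chart, place a number of order $N_j$ of disjoint smooth bumps with mean zero, width of order $2^{-j}$, and height a small multiple of $2^{-jt}$. Their signed sums have small $t$-H\"older norm, so by the Jackson estimate of \cite{GP} they give members of $\Sigma(t,b)$ when added to $1$. Assouad's lemma gives the bound for $p=1$, and hence for all $p$. This settles rational $b$.

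If $b<b'$ and $f\in\Sigma(t,b')$, then $(b/b')f+1-b/b'\in\Sigma(t,b)$. A sample of size $n$ from the latter density can be simulated from one of size $n$ from $f$. Hence $R_n(\Sigma(t,b'))\le(b'/b)R_n(\Sigma(t,b))$. Since $\Sigma(t,b)\subseteq\Sigma(t,b')$, it remains to let $b'$ decrease to $b$ through the rationals.

\subsection{Proof of Theorem \ref{conf}}

Write $r_n=r_n(t)$. Condition \ref{ss} gives $\min_{j\in\cJ}(B_j+\sigma_j)\asymp r_n$, and $\sigma_0=o(r_n)$. By Jensen's inequality $E\|f_n(j)-f\|_p\ge B_j$. With Lemma \ref{noise}a) and c) this yields $\rho_n(f)\asymp r_n$.

Work on the event where the bound of Proposition \ref{loss} holds for all of $\mathcal G_n$, and where (\ref{split}) and Lemma \ref{noise}b) for the first subsample hold. Its complement has probability at most $n^{-6}$ for large $n$. All losses and $s_n$ are $O(n)$, so the complement is negligible in expectations. On this event (\ref{select}) also holds for $f_{n_1}(\hat j_n)$, with the minimum taken over the $f_{n_1}(j)$. By (\ref{split}) and (\ref{delta}),
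$$\|f_n(\hat j_n)-f\|_p\le(1+o(1))\min_{j\in\cJ}\|f_n(j)-f\|_p+o(r_n),$$
and $\|f_n^*-f\|_p$ satisfies the same bound. Taking expectations proves a) and the second inequality of c).

By Lemma \ref{noise}b), $\|f_{n_1}(j)-f\|_p+\sigma_j\asymp B_j+\sigma_j$ for all $j\in\cJ$. Since $\Delta_n(f)=o(r_n)$, it follows that $\hat r_n\asymp r_n$ and $\|f_n^*-f\|_p=O(r_n)$. Hence, by (\ref{delta}),
$$\big|\hat L(f_n^*)-\|f_n^*-f\|_p\big|=O\big(\eps_n^{2t/(2t+d)}r_n\big)=o\left(\frac{\hat r_n}{\log(1/\eps_n)}\right).$$
So $\|f_n^*-f\|_p\le s_n\le\|f_n^*-f\|_p+o(r_n)$ for large $n$. This proves b) and the first inequality of c). The last assertion follows from Corollary \ref{holder}.

\section{Optimality of the Constant $c_p$}

Suppose the data clearly show a small oscillation $\phi$ in the density. A good estimator must reproduce it. But the true oscillation may be $\phi$ times a function that varies far too quickly to be seen, in which case the data show only its local mean. Subtracting a mean can increase an $L^p$-norm by the factor $c_p$. The oracle avoids this by smoothing the oscillation away altogether. We make this precise with the mixture method of \cite{IS,Low} and a category argument.

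\subsection{Proof of Theorem \ref{lower}}

\textit{Reduction.} Let $F$ be the set of densities in $C^k(\M)$ for which (\ref{lowE}) fails for all $n\ge n_0$, or else the set for which (\ref{lowP}) fails for all $n\ge n_0$. By Fatou's lemma the left sides of (\ref{lowE}) and (\ref{lowP}) are lower semicontinuous in $f$, and $\rho_n$ is continuous. So $F$ is closed, and it suffices to show that it has empty interior.

Suppose it does not. Finite sums of eigenfunctions are dense in $C^k(\M)$. Hence $F$ contains all densities in a neighbourhood of a strictly positive density $f_0\in V_{j_0-1}$, for some $j_0\ge1$. Fix an eigenfunction $\phi$ with eigenvalue at least $4^{j_0}$. Then $A_{j_0}f_0=f_0$, and $\phi$ is orthogonal to $V_{j_0}$.

Choose a smooth $v:\bR\to\bR$, constant outside a compact set, such that $Y=v(Z)$, with $Z$ standard normal, satisfies
\begin{equation}\label{Y}
\|Y-\mu\|_p>\alpha\|Y\|_p,\qquad\mu=EY.
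\end{equation}
For $p<\infty$ this is possible by (\ref{cp}) and approximation. For $p=\infty$ let $|v|\le1$, with $v=1$ outside a short interval in which $v$ takes the value $-1$.

\textit{Two hypotheses.} Let $\beta=\omega_n(\zeta_n+n^{-1/2})$, where $\omega_n\le\log n$ tends to infinity so slowly that $\beta\to0$. By (\ref{weyl}) we can choose $l$ with $D=\dim V_l\asymp(n\beta^2)^3\to\infty$. With independent standard normal $Z_i$ put
$$G(x)=D^{-1/2}\sum_{\lambda_i<4^l}Z_ie_i(x).$$
By (\ref{weyl}) each $G(x)$ is standard normal. The map $(Z_i)\mapsto G\in L^2(\M)$ is $D^{-1/2}$-Lipschitz. For $u$ bounded and $\psi$ Lipschitz, Gaussian concentration therefore gives
\begin{equation}\label{gauss}
E\exp\left(x\int u\,\{\psi(G)-E\psi(Z)\}\right)\le\exp\left(\frac{x^2\|u\|_\infty^2\mathrm{Lip}(\psi)^2}{2D}\right),\qquad x\in\bR.
\end{equation}
Define
$$f_1=f_0+\beta\mu\phi,\qquad f_G=f_0+\beta\left(\phi\,v(G)-\int\phi\,v(G)\right).$$
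For large $n$ these are densities bounded away from zero, whatever $G$ is. The function $h_G=(f_G-f_1)/\beta$ is uniformly bounded, integrates to zero, and has expectation zero at every point. Let $Q$ be the mixture of the laws $P_{f_G}^n$, and let $G'$ be an independent copy of $G$. Applying (\ref{gauss}) conditionally on $G'$, we obtain
\begin{equation}\label{chi}
1+\chi^2(Q,P_{f_1}^n)=E\left(1+\beta^2\int\frac{h_Gh_{G'}}{f_1}\right)^n\le\exp\big(Cn^2\beta^4/D\big)\to1.
\end{equation}
In this section constants may also depend on $f_0$, $\phi$, $v$ and $k$.

\textit{Typical values of $G$.} By (\ref{gauss}), the inner products of $\phi\,v(G)$ with a basis of $V_{j_0}$ tend to zero in probability. For each $q<\infty$, again in probability,
$$\|\phi\,v(G)\|_q\to\|\phi\|_q\|Y\|_q,\qquad\|\phi\,(v(G)-\mu)\|_q\to\|\phi\|_q\|Y-\mu\|_q.$$
So on a set of values of $G$ whose probability tends to one,
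\begin{equation}\label{typ}
\|f_G-f_1\|_p\ge\beta\big(\|\phi\|_p\|Y-\mu\|_p-o(1)\big),\qquad\|A_{j_0}f_G-f_G\|_p\le\beta\big(\|\phi\|_p\|Y\|_p+o(1)\big).
\end{equation}
For $p=\infty$ the first bound follows by letting $q\to\infty$, and the second from $|v|\le\|Y\|_\infty$.

We may also require $\|G\|_2\le2$ on this set. The Sobolev embedding then gives $\|v(G)\|_{C^k}\le CD^C$. If $k\ge1$, then $\beta=n^{-1/2+o(1)}$ and $D=n^{o(1)}$, so $f_G\to f_0$ in $C^k$ uniformly over these $G$. If $k=0$ this is clear because $v$ is bounded. Thus, for large $n$, the density $f_1$ and all these $f_G$ belong to $F$.

\textit{The contradiction.} The density $f_1$ has zero bias at a fixed level. At any fixed level the stochastic error has expected norm $O(n^{-1/2})$, uniformly over all densities. Hence $\rho_n(f_1)=O(n^{-1/2})$. Consider the event
$$\Omega_n=\big\{\|\tilde f_n-f_1\|_p\le\beta/\sqrt{\omega_n}\big\}.$$
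Since $f_1\in F$, Markov's inequality shows that its probability under $f_1$ is $1-o(1)$ in the case of (\ref{lowE}), and at least $2/3-o(1)$ in the case of (\ref{lowP}). By (\ref{chi}) the same holds under $Q$, and hence under some $f_G\in F$ that satisfies (\ref{typ}). On $\Omega_n$,
$$\|\tilde f_n-f_G\|_p\ge\beta\big(\|\phi\|_p\|Y-\mu\|_p-o(1)\big).$$
On the other hand, under $f_G$ the loss of $f_n(j_0)$ is at most $\beta(\|\phi\|_p\|Y\|_p+o(1))$, both in expectation and with probability tending to one. By (\ref{Y}) and $\zeta_n=o(\beta)$, the density $f_G$ satisfies (\ref{lowE}), respectively (\ref{lowP}), for large $n$. This contradicts $f_G\in F$.

\subsection{Proof of Theorem \ref{kernel}}

It suffices to treat a fixed $\alpha\in(0,2)$. Let $F$ be the set of densities for which the inequality fails for all $n\ge n_0$. It is closed in $L^1$, since the left side is lower semicontinuous and the right side is an infimum of continuous functions. Suppose $F$ contains all densities in a neighbourhood of $f_0$, which we may take continuous and compactly supported. Let $I$ be a cube on which $f_0$ is bounded away from zero. Choose $v$ as in (\ref{Y}) with $p=1$, and let $\eta>0$ be small.

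We now fix three quantities, none of them depending on $n$. First take $\beta>0$ so small that every function $f$ with $\int f=1$ and $|f-f_0|\le2\beta\|v\|_\infty1_I$ satisfies $f\ge f_0/2$ and lies in $F$. Next take $h_0$ with $\|K_{h_0}*f_0-f_0\|_1\le\eta\beta$. Finally let $\phi=1_I\cos(\lambda x_1)$, with a whole number of periods across $I$, and with $\lambda$ so large that $\|K_{h_0}*\phi\|_1\le\eta$. This is possible because convolution with $K_{h_0}$ is a compact operator from $L^2(I)$ to $L^1(\bR^d)$, as one sees by approximating $K$ by continuous functions of compact support. Note that $\|\phi\|_1=2|I|/\pi$ does not depend on $\eta$.

Let $G$ be the Gaussian field of the preceding proof on the torus obtained from $I$, with $D\ge n^3$. Put
$$f_1=f_0+\beta\mu\phi,\qquad f_G=f_0+\beta\left(\phi\,v(G)-\frac{1_I}{|I|}\int\phi\,v(G)\right).$$
These densities lie in $F$, and (\ref{chi}) and the first bound in (\ref{typ}) hold as before.

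For fixed $h$, $E\|f_{n,h}-K_h*f\|_1\to0$ uniformly over the densities supported in a fixed compact set. This follows from the same approximation of $K$ and the Cauchy--Schwarz inequality. Consequently $\inf_hE\|f_{n,h}-f_1\|_1\to0$, and since $f_1\in F$, the estimator $\tilde f_n$ is consistent at $f_1$. By (\ref{gauss}) and compactness, $K_{h_0}*(\phi\,v(G))\to\mu K_{h_0}*\phi$ in $L^1$, in probability. As in the preceding proof, we can therefore choose $G$ for each $n$ so that, under $f_G$,
$$E\|\tilde f_n-f_G\|_1\ge\beta\|\phi\|_1\|Y-\mu\|_1-o(1),$$
$$E\|f_{n,h_0}-f_G\|_1\le\beta\|\phi\|_1\|Y\|_1+\beta(1+|\mu|)\eta+o(1).$$
If $\eta$ was chosen small enough, (\ref{Y}) shows that this contradicts $f_G\in F$ for large $n$.

\begin{thebibliography}{99}\small

\bibitem{BKMP} P. Baldi, G. Kerkyacharian, D. Marinucci and D. Picard. Adaptive density estimation for directional data using needlets. \textit{Ann. Statist.} 37, 2009.

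\bibitem{BM} B. Beauzamy and B. Maurey. Points minimaux et ensembles optimaux dans les espaces de Banach. \textit{J. Funct. Anal.} 24, 1977.

\bibitem{Bou} O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \textit{C. R. Math. Acad. Sci. Paris} 334, 2002.

\bibitem{BKM} O. Bousquet, D. Kane and S. Moran. The optimal approximation factor in density estimation. \textit{Conference on Learning Theory}, 2019.

\bibitem{BN} A. D. Bull and R. Nickl. Adaptive confidence sets in $L^2$. \textit{Probab. Theory Related Fields} 156, 2013.

\bibitem{Car} A. Carpentier. Honest and adaptive confidence sets in $L_p$. \textit{Electron. J. Stat.} 7, 2013.

\bibitem{CDSS} S.-O. Chan, I. Diakonikolas, R. Servedio and X. Sun. Near-optimal density estimation in near-linear time using variable-width histograms. \textit{Advances in Neural Information Processing Systems}, 2014.

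\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Anti-concentration and honest, adaptive confidence bands. \textit{Ann. Statist.} 42, 2014.

\bibitem{DRZ} D. Dai, P. Rigollet and T. Zhang. Deviation optimal learning using greedy $Q$-aggregation. \textit{Ann. Statist.} 40, 2012.

\bibitem{DL96} L. Devroye and G. Lugosi. A universally acceptable smoothing factor for kernel density estimates. \textit{Ann. Statist.} 24, 1996.

\bibitem{DL97} L. Devroye and G. Lugosi. Nonasymptotic universal smoothing factors, kernel complexity and Yatracos classes. \textit{Ann. Statist.} 25, 1997.

\bibitem{DL01} L. Devroye and G. Lugosi. \textit{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{Efr} S. Efromovich. Nonparametric estimation of a density of unknown smoothness. \textit{Theory Probab. Appl.} 30, 1985.

\bibitem{EP} S. Efromovich and M. S. Pinsker. A learning algorithm for nonparametric filtering. \textit{Automat. Remote Control} 45, 1984.

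\bibitem{Fra} C. Franchetti. The norm of the minimal projection onto hyperplanes in $L^p[0,1]$ and the radial constant. \textit{Boll. Un. Mat. Ital. B} (7) 4, 1990.

\bibitem{FF} C. Franchetti and M. Furi. Some characteristic properties of real Hilbert spaces. \textit{Rev. Roumaine Math. Pures Appl.} 17, 1972.

\bibitem{GP} D. Geller and I. Z. Pesenson. Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds. \textit{J. Geom. Anal.} 21, 2011.

\bibitem{GN} E. Gin\'e and R. Nickl. Confidence bands in density estimation. \textit{Ann. Statist.} 38, 2010.

\bibitem{Gol} A. Goldenshluger. A universal procedure for aggregating estimators. \textit{Ann. Statist.} 37, 2009.

\bibitem{GL} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \textit{Ann. Statist.} 39, 2011.

\bibitem{HW} P. Hall and M. P. Wand. Minimizing $L_1$ distance in nonparametric density estimation. \textit{J. Multivariate Anal.} 26, 1988.

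\bibitem{HJM} Y. Han, J. Jiao and R. Mukherjee. On estimation of $L_r$-norms in Gaussian white noise models. \textit{Probab. Theory Related Fields} 177, 2020.

\bibitem{HN} M. Hoffmann and R. Nickl. On adaptive inference and confidence bands. \textit{Ann. Statist.} 39, 2011.

\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \textit{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, 2003.

\bibitem{KNP} G. Kerkyacharian, R. Nickl and D. Picard. Concentration inequalities and confidence bands for needlet density estimators on compact homogeneous manifolds. \textit{Probab. Theory Related Fields} 153, 2012. arXiv:1102.2450.

\bibitem{Lep91} O. V. Lepski. Asymptotically minimax adaptive estimation I. \textit{Theory Probab. Appl.} 36, 1991.

\bibitem{Lep92} O. V. Lepski. On problems of adaptive estimation in white Gaussian noise. \textit{Adv. Soviet Math.} 12, 1992.

\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \textit{Probab. Theory Related Fields} 113, 1999.

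\bibitem{Low} M. G. Low. On nonparametric confidence intervals. \textit{Ann. Statist.} 25, 1997.

\bibitem{NS} R. Nickl and B. Szab\'o. A sharp adaptive confidence ball for self-similar functions. \textit{Stochastic Process. Appl.} 126, 2016.

\bibitem{RV} J. Robins and A. van der Vaart. Adaptive nonparametric confidence sets. \textit{Ann. Statist.} 34, 2006.

\bibitem{Stone} C. J. Stone. An asymptotically optimal window selection rule for kernel density estimates. \textit{Ann. Statist.} 12, 1984.

\bibitem{Tsy} A. B. Tsybakov. Pointwise and sup-norm sharp adaptive estimation of functions on the Sobolev classes. \textit{Ann. Statist.} 26, 1998.

\bibitem{Zhang} C.-H. Zhang. General empirical Bayes wavelet methods and exactly adaptive minimax estimation. \textit{Ann. Statist.} 33, 2005.

\end{thebibliography}

\end{document}
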